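\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{Invariants of Borel regular subgroups of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Popov--Pommerening conjecture on finite generation of invariants for all subgroups of classical groups that are normalized by a Borel subgroup.
\end{abstract}
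\maketitle

\section{Introduction}

\noindent
Let a connected reductive complex algebraic group $G$ act on an affine variety $X$. Every closed subgroup $H\subseteq G$ defines an algebra of invariants
\[
 \OO(X)^H:=\{f\in\OO(X);\ h\cdot f=f\text{ for all }h\in H\}.
\]
By Nagata's answer to Hilbert's fourteenth problem \cite{Na}, this algebra need not be finitely generated. The conjecture of Popov and Pommerening predicts finite generation whenever $H$ is normalized by a maximal torus of $G$; see \cite{Po1,Gr2,Be} for background. We consider the {\it Borel regular} subgroups, that is, those normalized by a Borel subgroup of $G$. The unipotent ones correspond to the upper sets of the poset of positive roots. They include all terms of the lower central series and of the derived series of the unipotent radical of any parabolic subgroup. We call $G$ {\it classical} if each of its simple factors has type $A$, $B$, $C$ or $D$.

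\begin{theorem}
\label{main}
Let $G$ be a classical connected reductive group and $H\subseteq G$ a closed subgroup normalized by a Borel subgroup. Then $\OO(X)^H$ is finitely generated for every affine $G$-variety $X$. If $X$ has rational singularities, then so has $\Spec\OO(X)^H$.
\end{theorem}

For arbitrary reductive $G$, finite generation is due to Had\v{z}iev and Grosshans when $H$ is the unipotent radical of a parabolic subgroup, see \cite{Gr1,Gr2}, and the derived group of a maximal unipotent subgroup is treated by Panyushev \cite{Pa}. Pommerening \cite{Po1,Po2} handled large classes of subgroups in type $A$. The closest earlier work is B\'erczi's \cite{Be}, which covers the Borel regular subgroups of $\SL_m$ and a certain class of Borel regular subgroups of the other classical groups. Theorem~\ref{main} covers all of them in types $B$, $C$ and $D$ as well. Its proof uses matrix coordinates, and we make no claim about the exceptional groups.

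We do not construct generators. Instead we estimate the poles of a volume form and apply the following criterion, which is valid in all types. For a unipotent subgroup $N\subseteq G$, the homogeneous space $G/N$ is quasi-affine and carries a nowhere vanishing $G$-invariant differential form $\Omega$ of top degree, unique up to a scalar. A {\it divisorial valuation} of $\CC(G/N)$ is the vanishing order $\ord_E$ along a prime divisor $E$ on a smooth variety birational to $G/N$.

\begin{theorem}
\label{crit}
Let $G$ be a connected reductive group and $N\subseteq G$ a closed unipotent subgroup. Suppose that there are $f_1,\ldots,f_d\in\OO(G/N)$ such that every $G$-invariant divisorial valuation $\ord_E$ which is nonnegative on $f_1,\ldots,f_d$ satisfies $\ord_E(\Omega)\ge 0$. Then $\OO(G/N)$ is finitely generated, and its spectrum is Gorenstein with canonical singularities.
\end{theorem}

The criterion is a short consequence of the work of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, and the main task is to verify its hypothesis. For this we write $\Omega$ as a product of minors and a logarithmic form. Our minors are grouped along the antidiagonals of a matrix. Similar patterns occur in the PBW bases of Feigin, Fourier and Littelmann in types $A$ and $C$ \cite{FFL1,FFL2} and in the Frobenius splitting of Lauritzen and Thomsen \cite{LT}. For orthogonal groups these minors only bound the pole order of $\Omega$ by one, and a further argument is needed to exclude simple poles.

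\section{Proof of Theorem~\ref{crit}}

We use the terminology of \cite{KM} for singularities of pairs and need the following case of \cite[Theorem~1.2]{BCHM}. Let $Z\to X$ be a projective birational morphism onto an affine variety and let $(Z,\Gamma)$ be a Kawamata log terminal pair with a $\mathbb{Q}$-divisor $\Gamma$. Then
\begin{equation}
\label{bchm}
 \bigoplus_{i\ge 0}H^0\bigl(Z,\OO_Z(\lfloor i(K_Z+\Gamma)\rfloor)\bigr)
\end{equation}
is a finitely generated $\OO(X)$-algebra. The relative bigness required there is automatic for a birational morphism. From \eqref{bchm} we will pass to the functions on an open subset; for this use of divisorial algebras compare \cite[Theorem~1.2]{Ba}.

\begin{proof}[Proof of Theorem~\ref{crit}]
Set $Y:=G/N$. Since $Y$ is smooth and quasi-affine, there is a finitely generated normal $G$-stable subalgebra $A\subseteq\OO(Y)$ containing $f_1,\ldots,f_d$ such that $Y$ is an open subset of $\Spec A$. Choose a $G$-equivariant projective resolution $Z\to\Spec A$ which is an isomorphism over $Y$ and for which $D:=Z\setminus Y$ is a reduced divisor with simple normal crossings; see \cite[Chapter~3]{Ko}.

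As $G$ is connected, each component of $D$ defines a $G$-invariant divisorial valuation, and this valuation is nonnegative on $A$. By hypothesis, the canonical divisor $K_Z:=\operatorname{div}(\Omega)$ is therefore effective. It is supported in $D$, so $K_Z+\frac12D$ is effective with support exactly $D$. The pair $(Z,\frac12D)$ is Kawamata log terminal, and hence the algebra \eqref{bchm} with $\Gamma=\frac12D$ is finitely generated. Its homogeneous components are subspaces of $\CC(Y)$ whose union is $\OO(Z\setminus D)=\OO(Y)$. Thus $\OO(Y)$ is a homomorphic image of \eqref{bchm} and is finitely generated.

The normal affine variety $\overline Y:=\Spec\OO(Y)$ contains $Y$ as an open subset. Both have the same regular functions, so the complement has codimension at least two. Hence $\Omega$ has divisor zero on $\overline Y$, and the discrepancy of a prime divisor $E$ over $\overline Y$ is $\ord_E(\Omega)$. Such an $E$ has a center on $\Spec A$ and thus on $Z$. Since $\Omega$ is regular on the smooth variety $Z$, we obtain $\ord_E(\Omega)\ge0$. So $\overline Y$ has canonical singularities. These are rational and in particular Cohen--Macaulay \cite[Theorems~5.10 and~5.22]{KM}. As its canonical class is trivial, $\overline Y$ is Gorenstein.
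\end{proof}

To apply the criterion, it is convenient to measure forms against logarithmic ones. Let $v=\ord_E$ for a prime divisor $E$ on a smooth variety $Z$. Write $\mathfrak m$ for the maximal ideal of $\OO_{Z,E}$ and $\Lambda$ for the stalk of $\Omega^1_Z(\log E)$ at the generic point of $E$. For a rational $i$-form $\eta$ set
\[
 \ell(\eta):=\sup\Bigl\{e\in\mathbb{Z};\ \eta\in\mathfrak m^e\cdot{\textstyle\bigwedge^i}\Lambda\Bigr\}.
\]
For rational forms $\eta,\eta'$ and a nonzero rational function $f$ we have
\begin{equation}
\label{rules}
 \ell(f\eta)=v(f)+\ell(\eta),\qquad \ell(\eta\wedge\eta')\ge\ell(\eta)+\ell(\eta'),\qquad \ell(df)\ge v(f).
\end{equation}
In particular $\ell(df/f)\ge 0$. If $\eta$ has top degree, then $\ell(\eta)=\ord_E(\eta)+1$. So the inequality required in Theorem~\ref{crit} reads $\ell(\Omega)>0$.

\section{Proof of Theorem~\ref{main}}

Until the end of the proof of Lemma~\ref{estimate}, the group $G$ is $\SL_m$, or $\Sp_m$ with $m$ even, or $\SO_m$ with $m\ge7$. The bilinear forms have antidiagonal Gram matrices, with all antidiagonal entries equal to one in the orthogonal case. Let $T$, $U$ and $U^-$ be the groups of diagonal, upper unitriangular and lower unitriangular matrices in $G$, and set $B:=TU$. We fix a closed subgroup $N\subseteq U$ which is normal in $B$.

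Let $e_1,\ldots,e_m$ be the standard basis, $\varepsilon_a$ the weight of $e_a$, and $V_a$ the span of $e_1,\ldots,e_a$. Define a number $M$ and a function $j$ by the table
\[
\begin{array}{c|ccc}
 G&\SL_m&\Sp_m&\SO_m\\ \hline
 M&2m-1&m+1&m\\
 j(s)&\lfloor s/2\rfloor&\lfloor s/2\rfloor&\lfloor (s-1)/2\rfloor
\end{array}
\]
and set
\[
 I:=\{(a,b);\ 1\le a<b\le m,\ a+b\le M\}.
\]
The map $(a,b)\mapsto\varepsilon_a-\varepsilon_b$ is a bijection from $I$ onto the set of positive roots.

We write $x_{ab}\in\OO(U)$ for the matrix entries. Conjugation by the one-parameter subgroup $\operatorname{diag}(t^{m-1},t^{m-3},\ldots,t^{1-m})$ yields, after rescaling, a positive grading of $\OO(U)$ with $\deg x_{ab}=b-a$. The differentials at the identity of the $x_{ab}$ with $(a,b)\in I$ form a basis of the cotangent space. By the graded Nakayama lemma these functions generate $\OO(U)$, and by dimension they do so freely. We call them the {\it coordinates}.

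For $\Sp_m$ and $\SO_m$, the central block with rows and columns $k,\ldots,m+1-k$ of an element of $U$ is again a unitriangular symplectic or orthogonal matrix. Therefore
\begin{equation}
\label{block}
 x_{ab}\in\CC[x_{a'b'};\ (a',b')\in I,\ a'\ge k]\qquad\text{for }k\le a,b\le m+1-k.
\end{equation}
For $\SL_m$ the same is trivially true for all $a,b\ge k$.

Let $\Theta\subseteq I$ correspond to the positive roots which are {\it not} roots of $N$. Since the Lie algebra of $N$ is an ideal in that of $B$, the roots of $N$ form an upper set for the usual partial order on weights. If $G=\SO_{2n}$, then the sets $\{a;\ (a,n)\in\Theta\}$ and $\{a;\ (a,n+1)\in\Theta\}$ are final segments of $\{1,\ldots,n-1\}$. The automorphism of $G$ induced by exchanging $e_n$ and $e_{n+1}$ preserves $B$ and exchanges these two sets. So we may and do assume
\begin{equation}
\label{typeD}
 (a,n+1)\in\Theta\ \Longrightarrow\ (a,n)\in\Theta\qquad\text{if }G=\SO_{2n}.
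\end{equation}

Let $\Delta_i\in\OO(G)$ be the upper left minor of size $i$, with $\Delta_0=1$, and set
\[
 \Delta:=\prod_{s=2}^M\Delta_{j(s)}.
\]
This function is invariant under $U^-$ on the left and $U$ on the right. In each case its restriction to $T$ is the sum $2\rho$ of the positive roots. As $2\rho$ is regular dominant, the set where $\Delta$ does not vanish in $G/N$ is the big cell $U^-\times T\times U/N$. We regard functions and forms on its three factors as rational functions and forms on $G/N$.

Call an interval $[a,b]$ {\it admissible} if $N$ acts trivially on $V_b/V_{a-1}$. In this case all entries $x_{a'b'}$ with $a\le a',b'\le b$ are functions on $U/N$.

\begin{lemma}
\label{setup}
The following statements hold.
\begin{enumerate}
\item If $(a,b)\in\Theta$, then $[a,b]$ is admissible, and every $(a',b')\in I$ with $a\le a'<b'\le b$ belongs to $\Theta$.
\item The algebra $\OO(U/N)$ is the polynomial ring in the $x_{ab}$ with $(a,b)\in\Theta$.
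\item Let $[a,b]$ be admissible and let $h$ be a minor of the matrix $x$ with consecutive rows $a,\ldots,i$ and with columns in $[a,b]$. Then $\Delta_ih$ is regular on $G/N$.
\item Let $y_1,\ldots,y_{|I|}$ be affine coordinates on $U^-$ and $t_1,\ldots,t_r$ a basis of the characters of $T$. Then, up to a scalar,
\[
 \Omega=\Delta\cdot\bigwedge_i dy_i\wedge\bigwedge_i\frac{dt_i}{t_i}\wedge\bigwedge_{(a,b)\in\Theta}dx_{ab}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that a root vector of $N$ acts nontrivially on $V_b/V_{a-1}$. Its root is then $\beta=\varepsilon_{a'}-\varepsilon_{b'}$ with $a\le a'<b'\le b$. We have $\varepsilon_c\ge\varepsilon_{c'}$ whenever $c\le c'$, with the single exception of $(c,c')=(n,n+1)$ for $\SO_{2n}$. For that group $a\le n-1$ holds. Hence either $\beta\le\varepsilon_a-\varepsilon_b$, or $G=\SO_{2n}$, $(b',b)=(n,n+1)$ and $\beta\le\varepsilon_a-\varepsilon_n$. The first alternative contradicts $(a,b)\in\Theta$, and the second contradicts \eqref{typeD}. Thus $[a,b]$ is admissible. The root vector belonging to $(a',b')\in I$ has a nonzero entry at that position, which gives the remaining assertion of (1).

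By (1), the functions listed in (2) lie in the positively graded algebra $\OO(U/N)$. Their differentials form a basis of the cotangent space of $U/N$ at the identity. So (2) follows from the graded Nakayama lemma.

In (3), let $J$ consist of $1,\ldots,a-1$ and the columns of $h$. By admissibility, $N$ fixes $\bigwedge_{c\in J}e_c$. The minor of $g\in G$ with rows $1,\ldots,i$ and columns $J$ is therefore a regular function on $G/N$. Its value at $g=u^-tu$ is $\Delta_i(t)h(u)$.

Finally, every unit on the big cell is a scalar multiple of a character of $T$. So (4) holds with some character in place of $\Delta$. Left translation by $t\in T$ multiplies $\bigwedge dy_i$ by $\Delta(t)^{-1}$ and fixes the other two wedge products. Since $\Omega$ is invariant, the character is $\Delta$.
\end{proof}

We now replace the coordinates by minors. For $(a,b)\in I$ and $s:=a+b$, let $F_{ab}$ be the minor of $x$ with
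\[
 \text{rows }\ a,\ldots,j(s)\qquad\text{and}\qquad\text{columns }\ s-j(s),\ldots,b.
\]
For instance, $F_{a,a+1}=x_{a,a+1}$. We put $F_{ab}:=1$ for $a\ge b$. By Lemma~\ref{setup}, the function $\Delta_{j(s)}F_{ab}$ is regular on $G/N$ whenever $(a,b)\in\Theta$.

Fix an index $1\le k\le j(M)$. Let $q$ be the largest number with $(k,q)\in\Theta$, or $q:=k$ if there is none. For $k\le p\le q$ set
\[
 \Sigma_p:=\{(k,b);\ k<b\le p\}\cup\{(a,b)\in\Theta;\ a>k\},\qquad
 \omega_p:=\bigwedge_{(a,b)\in\Sigma_p}dx_{ab}.
\]
Then $\Sigma_p\subseteq\Theta$, and $\Sigma_q$ is the part of $\Theta$ in the rows with index at least $k$. For $2k+1\le s\le M$ we define $P_{p,s}:=F_{ab}$, where $(a,b)\in\Sigma_p$ satisfies $a+b=s$ and $a$ is as small as possible. If there is no such pair, we put $P_{p,s}:=1$.

\begin{lemma}
\label{jacobian}
For $k\le p\le q$, the functions $F_{ab}$ with $(a,b)\in\Sigma_p$ are nonzero, and
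\[
 \omega_p=\pm\prod_{s=2k+1}^MP_{p,s}\cdot\bigwedge_{(a,b)\in\Sigma_p}\frac{dF_{ab}}{F_{ab}}.
\]
\end{lemma}

\begin{proof}
Let $(a,b)\in\Sigma_p$. The upper right entry of the submatrix defining $F_{ab}$ is $x_{ab}$, and its cofactor is $\pm F_{a+1,b-1}$. Every other entry is homogeneous of degree less than $b-a$ or zero. By \eqref{block} and Lemma~\ref{setup}, it is a polynomial in the coordinates $x_{a'b'}$ with
\[
 (a',b')\in\Theta,\qquad a'\ge a,\qquad b'-a'<b-a.
\]
All these pairs $(a',b')$ lie in $\Sigma_p$. So if we order $\Sigma_p$ by increasing degree, the Jacobian matrix of the $F_{ab}$ with respect to the $x_{ab}$ is triangular with diagonal entries $\pm F_{a+1,b-1}$. By induction on the degree these are nonzero, and we obtain
\[
 \omega_p=\pm\prod_{(a,b)\in\Sigma_p}\frac{F_{ab}}{F_{a+1,b-1}}\cdot\bigwedge_{(a,b)\in\Sigma_p}\frac{dF_{ab}}{F_{ab}}.
\]
If $(a,b)\in\Sigma_p$ and $a+1<b-1$, then $(a+1,b-1)\in\Sigma_p$ by Lemma~\ref{setup}(1). Hence the factors with $a+b=s$ telescope to $P_{p,s}$.
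\end{proof}

For orthogonal groups we need a second expression for $\omega_p$, with one factor fewer. It merges the antidiagonal through $(k,k+1)$ with the one through $(k+1,p)$.

\begin{lemma}
\label{merge}
Let $G=\SO_m$ and suppose that $k<p\le q$ and $p<m-k$. Set $s_0:=k+1+p$, so that $2k+2\le s_0\le m$. Then there is an $h\in\OO(U/N)$ such that $\Delta_{j(s_0)}h$ is regular on $G/N$ and
\[
 \omega_p=\pm\prod_{\substack{2k+2\le s\le m\\ s\ne s_0}}P_{p,s}\cdot dh\wedge\eta,
 \qquad\text{where}\quad
 \eta:=\bigwedge_{(a,b)\in\Sigma_p\setminus\{(k,k+1)\}}\frac{dF_{ab}}{F_{ab}}.
\]
\end{lemma}

\begin{proof}
Since $P_{p,2k+1}=F_{k,k+1}=x_{k,k+1}$, Lemma~\ref{jacobian} gives
\[
 \omega_p=\pm\prod_{s=2k+2}^mP_{p,s}\cdot dx_{k,k+1}\wedge\eta.
\]
If $p=k+1$, then $P_{p,s_0}=1$ and $j(s_0)=k$, and we take $h:=x_{k,k+1}$.

Assume $p\ge k+2$. Let $R$ be the polynomial ring in the coordinates indexed by $\Sigma_p\setminus\{(k,k+1)\}$. We claim that all minors $F_{ab}$ occurring in $\eta$ belong to $R$. For $a>k$ this was seen in the proof of Lemma~\ref{jacobian}. For $a=k$ we have $s=k+b\ge 2k+2$ and hence $s-j(s)\ge k+2$. The entries of the submatrix in row $k$ are thus among $x_{k,k+2},\ldots,x_{kp}$. Its other entries are functions on $U/N$ lying in the central block with rows and columns $k+1,\ldots,m-k$, so they belong to $R$ by \eqref{block}. This proves the claim. Consequently $\eta$ is a form of top degree in the variables of $R$, and $df\wedge\eta=0$ for all $f\in R$.

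The pair $(k+1,p)$ lies in $\Sigma_p$ by Lemma~\ref{setup}(1), while $(k,p+1)$ does not. Hence $P_{p,s_0}=F_{k+1,p}$. Put $i:=j(s_0)$ and let $h$ be the minor of $x$ with
\[
 \text{rows }\ k,\ldots,i\qquad\text{and}\qquad\text{columns }\ k+1,\ s_0-i,\ldots,p.
\]
Since $[k,p]$ is admissible, $\Delta_ih$ is regular on $G/N$. The first column of this submatrix is $(x_{k,k+1},1,0,\ldots,0)$. As $s_0-i\ge k+2$, all other entries lie in $R$, by the argument above. Expansion along the first column yields
\[
 h=x_{k,k+1}F_{k+1,p}+h_0\qquad\text{with }h_0\in R.
\]
Therefore $dh\wedge\eta=P_{p,s_0}\,dx_{k,k+1}\wedge\eta$, which is the assertion.
\end{proof}

\begin{lemma}
\label{estimate}
The subgroup $N\subseteq G$ satisfies the hypothesis of Theorem~\ref{crit}.
\end{lemma}

\begin{proof}
Let the list $f_1,\ldots,f_d$ contain all $\Delta_i$ and the finitely many functions $\Delta_ih$ of Lemma~\ref{setup}(3). Enlarge it so that $\CC[f_1,\ldots,f_d,\Delta^{-1}]$ is the coordinate ring of the big cell. Let $v$ be a $G$-invariant divisorial valuation which is nonnegative on this list, and let $\ell$ be the associated function on forms from Section~2. We have to show $\ell(\Omega)>0$.

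Put $\nu_i:=v(\Delta_i)\ge0$. If $v(\Delta)=0$, then $v$ has a center on $G/N$. This center is $G$-stable and hence all of $G/N$, which is absurd. So there is a smallest index $k$ with $\nu_k>0$, and $1\le k\le j(M)$. We use the preceding notation for this $k$.

The restriction of $v$ to $\CC(G/B)$ has a $G$-stable center on the complete homogeneous space $G/B$, so it is trivial. In particular $v(y_i)=0$ for all $i$. For $(a,b)\in\Theta$ with $a<k$, the function $\Delta_ax_{ab}$ is on our list and $\nu_a=0$, whence $v(x_{ab})\ge0$. Lemma~\ref{setup}(4) and \eqref{rules} now give
\begin{equation}
\label{reduce}
 \ell(\Omega)\ge v(\Delta)+\ell(\omega_q).
\end{equation}
By the choice of the list we also have
\begin{equation}
\label{bound}
 v(P_{p,s})\ge-\nu_{j(s)}\qquad\text{for }k\le p\le q,\ \ 2k+1\le s\le M.
\end{equation}
Set $\sigma:=\sum_{s=2k+1}^M\nu_{j(s)}$. Then $\ell(\omega_q)\ge-\sigma$ by Lemma~\ref{jacobian}.

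If $G$ is $\SL_m$ or $\Sp_m$, then $j(2k)=k$ and so $v(\Delta)=\nu_k+\sigma$. Hence \eqref{reduce} gives $\ell(\Omega)\ge\nu_k>0$.

Now let $G=\SO_m$. Here $j(2k)=k-1$ and $v(\Delta)=\sigma$, so we need the strict inequality $\ell(\omega_q)>-\sigma$. We first observe that
\begin{equation}
\label{short}
 \ell(\omega_p)\ge\nu_k-\sigma\qquad\text{if }k\le p\le q\text{ and }p<m-k.
\end{equation}
Indeed, $j(2k+1)=k$, so the right-hand side equals $-\sum_{s=2k+2}^m\nu_{j(s)}$. For $p=k$ we have $P_{p,2k+1}=1$, and \eqref{short} follows from Lemma~\ref{jacobian} and \eqref{bound}. For $p>k$ it follows from Lemma~\ref{merge} and \eqref{bound}, because the minor $h$ constructed there satisfies $v(h)\ge-\nu_{j(s_0)}$. If $q<m-k$, we are done by taking $p=q$.

It remains to treat $q=m-k$. By Lemma~\ref{setup}(1), every $(a,b)\in I$ with $a\ge k$ then lies in $\Theta$. These pairs account for all positive root vectors having a nonzero entry in the central block with rows and columns $k,\ldots,m+1-k$. Hence $[k,m+1-k]$ is admissible, and the entry $z:=x_{k,m+1-k}$ satisfies $v(z)\ge-\nu_k$. Since $2k+1\le m$, the $k$-th row of a matrix in $G$ is isotropic. On $U$ this says
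\[
 2z=-\sum_{b=k+1}^{m-k}x_{kb}\,x_{k,m+1-b}.
\]
So $z$ is a polynomial in $x_{k,k+1},\ldots,x_{kq}$ whose derivative with respect to $x_{kq}$ is $-x_{k,k+1}$; this holds also for $q=k+1$. We conclude that
\[
 dz\wedge\omega_{q-1}=\pm x_{k,k+1}\,\omega_q.
\]
Together with \eqref{short} for $p=q-1$, this gives
\[
 \ell(\omega_q)\ge v(z)+\nu_k-\sigma-v(x_{k,k+1})\ge-\sigma-v(x_{k,k+1}).
\]
On the other hand $P_{q,2k+1}=x_{k,k+1}$. Using Lemma~\ref{jacobian} and applying \eqref{bound} only for $s\ge2k+2$, we get
\[
 \ell(\omega_q)\ge v(x_{k,k+1})+\nu_k-\sigma.
\]
The sum of the last two inequalities is $2\ell(\omega_q)\ge\nu_k-2\sigma$. By \eqref{reduce} we arrive at $\ell(\Omega)\ge\nu_k/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ now be any classical connected reductive group and $B$ a Borel subgroup normalizing $H$. The unipotent radical $N$ of $H$ is normalized by $B$ as well. Thus $NB$ is connected and solvable, so $N$ is a normal unipotent subgroup of $B$. Let $\widetilde G=G_1\times\cdots\times G_c$ be the simply connected cover of the derived group of $G$, decomposed into simple factors. Being generated by root subgroups, $N$ lifts isomorphically to a subgroup $\widetilde N=N_1\times\cdots\times N_c$, where $N_i$ is normal in a Borel subgroup of $G_i$.

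We claim that each $\OO(G_i/N_i)$ is finitely generated and that its spectrum has rational singularities. For $G_i=\SL_m$ or $\Sp_m$ this follows from Lemma~\ref{estimate} and Theorem~\ref{crit}. Otherwise $G_i=\Spin_m$ with $m\ge7$, and the same results apply to $\SO_m/N_i$. The map $\Spin_m/N_i\to\SO_m/N_i$ is an \'etale double cover. Hence $\OO(\Spin_m/N_i)$ is the integral closure of $\OO(\SO_m/N_i)$ in a quadratic field extension and is finitely generated. The resulting finite morphism of spectra is \'etale in codimension one. By \cite[Proposition~5.20 and Theorem~5.22]{KM}, its source has log terminal and therefore rational singularities. This proves the claim.

Consequently $\overline Y:=\Spec\OO(\widetilde G/\widetilde N)$ is an affine $\widetilde G$-variety with rational singularities. The transfer principle \cite[\S9]{Gr2} gives
\[
 \OO(X)^N\cong\OO(X\times\overline Y)^{\widetilde G},\qquad\text{and moreover}\qquad
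 \OO(X)^H=\bigl(\OO(X)^N\bigr)^{H/N}.
\]
The groups $\widetilde G$ and $H/N$ are reductive, so two applications of Hilbert's finiteness theorem show that $\OO(X)^H$ is finitely generated. If $X$ has rational singularities, then so has $X\times\overline Y$. By Boutot's theorem \cite{Bo}, affine quotients by reductive groups preserve rational singularities, and the second assertion follows.
\end{proof}

\begin{example}
In Theorem~\ref{main} it does not suffice that $H$ be normalized by a maximal unipotent subgroup. In Nagata's counterexample \cite{Na}, the group $H\cong\mathbb{G}_a^{13}$ acts on $(\CC^2)^{16}$ as a subgroup of the maximal unipotent subgroup $\mathbb{G}_a^{16}$ of the classical group $\SL_2^{16}$, and it is normal in $\mathbb{G}_a^{16}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} H.~B\"aker, {\it Good quotients of Mori dream spaces}, Proc. Amer. Math. Soc. 139 (2011), 3135--3139.

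\bibitem{Be} G.~B\'erczi, {\it On the Popov--Pommerening conjecture for linear algebraic groups}, Compos. Math. 154 (2018), 36--79.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Bo} J.-F.~Boutot, {\it Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann, {\it PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann, {\it PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

\bibitem{Gr1} F.~D.~Grosshans, {\it The invariants of unipotent radicals of parabolic subgroups}, Invent. Math. 73 (1983), 1--9.

\bibitem{Gr2} F.~D.~Grosshans, {\it Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

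\bibitem{Ko} J.~Koll\'ar, {\it Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem{LT} N.~Lauritzen, J.~F.~Thomsen, {\it Maximal compatible splitting and diagonals of Kempf varieties}, Ann. Inst. Fourier 61 (2011), 2543--2575.

\bibitem{Na} M.~Nagata, {\it On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge University Press, 1960, 459--462.

\bibitem{Pa} D.~I.~Panyushev, {\it Actions of the derived group of a maximal unipotent subgroup on $G$-varieties}, Int. Math. Res. Not. (2010), 674--700.

\bibitem{Po1} K.~Pommerening, {\it Invarianten unipotenter Gruppen}, Math. Z. 176 (1981), 359--374.

\bibitem{Po2} K.~Pommerening, {\it Ordered sets with the standardizing property and straightening laws for algebras of invariants}, Adv. Math. 63 (1987), 271--290.

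\end{thebibliography}

\end{document}
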